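\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\McN}{\mathcal M}
\newcommand{\cube}{[0,1]^n}
\newcommand{\kube}{[0,1]^k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title[MV-algebraic Stone-Weierstrass without triangulations]
{The Stone-Weierstrass theorem for MV-algebras and unital $\ell$-groups, without triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\thanks{2020 {\it Mathematics Subject Classification.}
Primary: 06D35. Secondary: 03B50, 06F20, 52B20.}

\keywords{MV-algebra, unital $\ell$-group, Stone-Weierstrass theorem,
McNaughton function, rational polyhedron, membership problem}

\begin{abstract}
Cabrer and Mundici proved that a finitely presented MV-algebra, or unital
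$\ell$-group, is not isomorphic to any of its proper separating subalgebras,
nor to any of its proper epi-subalgebras. We give a short proof from the
definitions, using neither regular triangulations nor the duality with
rational polyhedra. It rests on a pointwise criterion for membership in a
finitely generated subalgebra. The same criterion yields McNaughton's theorem,
and shows that equality of finitely generated subalgebras of a free
MV-algebra is decidable.
\end{abstract}

\maketitle

\section{Introduction}

An {\it MV-algebra} is a structure $(A,0,\oplus,\neg)$ satisfying all equations
that hold in $[0,1]$ for the operations $x\oplus y=\min(1,x+y)$ and
$\neg x=1-x$, \cite{cigdotmun}. A {\it unital $\ell$-group} is a
lattice-ordered abelian group with a distinguished strong order unit. Taking
unit intervals gives an equivalence $\Gamma$ between the two categories,
\cite{mun86}. Up to isomorphism, the finitely presented MV-algebras are the
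algebras $\McN(P)$ of McNaughton functions on rational polyhedra $P$,
\cite{mun11}.

The subject of this paper is the Stone-Weierstrass theorem of Cabrer and
Mundici \cite[Theorem 4.4]{cabmun}: a subalgebra of $\McN(P)$ which is
isomorphic to $\McN(P)$, and is separating or an epi-subalgebra, is the whole
of $\McN(P)$. Their proof passes by duality to a piecewise linear map of $P$
into itself. It then invokes a theorem of Cabrer \cite{cab}, which in turn
depends on the theory of regular (unimodular) triangulations,
\cite[3.15]{mun11}.

We stay inside the algebra instead. After three standard lemmas, proved in
Section~\ref{section:prelim}, we show in Theorem~\ref{theorem:membership} that
a function $f$ is a term in $g_1,\ldots,g_k$ unless one of two evident
obstructions occurs: either $f$ separates two points that no $g_i$ separates,
or at some point all the $g_i$ take values in $\frac1d\Z$ and $f$ does not.
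The key step is this. If $f$ is not an integer combination of
$1,g_1,\ldots,g_k$ on a polytope where all these functions are linear, the
certificate of unsolvability can be read as the barycentric coordinates of a
point, and at that point the second obstruction occurs.

The Stone-Weierstrass theorem (\ref{theorem:sw}) now follows by the pigeonhole
principle, even with ``homomorphic image'' in place of ``isomorphic copy''. As
a by-product, in Section~\ref{section:recognizing} we solve
\cite[Problem 7.2]{cabmun}. Section~\ref{section:final} compares the two proofs
and records the origin of the ideas used here.

Only two outside facts enter the proof of Theorem~\ref{theorem:sw}: polytopes
can be described both by vertices and by inequalities, and finitely generated
torsion-free abelian groups are free.

\section{McNaughton functions, rational polytopes, integer combinations}
\label{section:prelim}

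\subsubsection*{McNaughton functions, \cite{cigdotmun}}
The word ``linear'' always means ``affine''. A {\it $\Z$-linear} function on
$\mathbb R^n$ is one of the form $c_0+c_1x_1+\dots+c_nx_n$ with all
$c_i\in\Z$. A {\it McNaughton function} is a continuous map
$\cube\to[0,1]$ that agrees at each point with one of finitely many
$\Z$-linear functions, called its {\it pieces}. For $P\subseteq\cube$, the
restrictions to $P$ of these functions form an MV-algebra $\McN(P)$ under
pointwise operations. For any $f\in\McN(P)$, $x\in P$ and integer $d\geq1$, the
definition gives
\begin{equation}
\label{equation:den}
dx\in\Z^n\ \Longrightarrow\ d\,f(x)\in\Z.
\end{equation}

A {\it term function} on $\kube$ is a function built from $0$ and the
coordinates by means of $\oplus$ and $\neg$. Term functions are closed under
$s\odot t=\neg(\neg s\oplus\neg t)=\max(0,s+t-1)$, and hence under
$\max(s,t)=(s\odot\neg t)\oplus t$ and $\min(s,t)=\neg\max(\neg s,\neg t)$.
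The subalgebra of $\McN(P)$ generated by $g_1,\ldots,g_k$ consists of the
composites $t\circ g$, where $g=(g_1,\ldots,g_k)\colon P\to\kube$ and $t$ is a
term function.

\subsubsection*{Rational polytopes, \cite[\S 7]{sch}}
A {\it rational polytope} is the convex hull of a nonempty finite subset of
$\Q^n$. Equivalently, it is a nonempty bounded subset of $\mathbb R^n$ defined
by finitely many inequalities $l_i\leq0$ with $\Z$-linear $l_i$,
\cite[Corollary 7.1c]{sch}. A {\it rational polyhedron} is a finite union of
rational polytopes. The polytopes in such a union are allowed to overlap in
any way.

From now on $P\subseteq\cube$ is a rational polyhedron. We take it nonempty,
since $\McN(\emptyset)$ has no proper subalgebra.

\begin{lemma}
\label{lemma:cover}
Given finitely many functions in $\McN(P)$, we can write $P$ as a finite union
of rational polytopes on each of which all these functions are $\Z$-linear.
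\end{lemma}

\begin{proof}
Extend the functions to McNaughton functions on $\cube$, and list all their
pieces $l_1,\ldots,l_r$ without repetitions. The hyperplanes $l_i=l_j$
($i\neq j$) cut the cube into $n$-dimensional rational polytopes. The interior
of any such polytope $C$ is connected, and no two pieces agree at any of its
points. By continuity, each function equals a single piece throughout $C$. Now
intersect the polytopes $C$ with those whose union is $P$.
\end{proof}

For a real-valued function $l$ we write $l^\sharp=\min(1,\max(0,l))$. Part (i)
of the next lemma is \cite[3.1.9]{cigdotmun}.

\begin{lemma}
\label{lemma:terms}
{\rm (i)} If $l$ is $\Z$-linear then $l^\sharp$ is a term function on $\kube$.

{\rm (ii)} Every rational polyhedron $Q\subseteq\kube$ is the zeroset of a term
function $z_Q$.
\end{lemma}

\begin{proof}
(i) Every $\Z$-linear function is an integer constant plus $r\geq0$ summands of
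the form $x_i$ or $1-x_i$. If $r=0$ then $l^\sharp$ is $0$ or $\neg0$. Induction
on $r$ is carried by the identity
\[
(l+s)^\sharp=(l^\sharp\oplus s)\odot(l+1)^\sharp\qquad(0\leq s\leq1),
\]
whose two sides equal $0$ where $l\leq-1$, $\max(0,l+s)$ where $-1\leq l\leq0$,
and $\min(1,l+s)$ where $l\geq0$.

(ii) The polytope defined by the inequalities $l_i\leq0$ is the zeroset of
$\max_i l_i^\sharp$. For a union of polytopes, take the minimum of these
functions.
\end{proof}

\subsubsection*{Integer combinations, \cite[\S 4]{sch}}
The following is Kronecker's criterion for the solvability of linear
diophantine systems, \cite[Corollary 4.1a]{sch}.

\begin{lemma}
\label{lemma:kronecker}
Let $L$ be a finitely generated subgroup of $\Q^m$, and
$b\in\Q^m\setminus L$. Then some $y\in\Q^m$ satisfies $y\cdot L\subseteq\Z$ and
$y\cdot b\notin\Z$.
\end{lemma}

\begin{proof}
Extend a basis of the free abelian group $L$ to a basis of the vector space
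$\Q^m$, taking $2b$ as one of the new vectors if $b$ lies outside the
$\Q$-span of $L$. In this basis every element of $L$ has integer coordinates,
while some coordinate of $b$ is not an integer. Let $y$ represent that
coordinate functional.
\end{proof}

\section{Membership in a finitely generated subalgebra of $\McN(P)$}

\begin{theorem}
\label{theorem:membership}
Let $A$ be the subalgebra of $\McN(P)$ generated by $g_1,\ldots,g_k$, and
$g=(g_1,\ldots,g_k)$. A function $f\in\McN(P)$ belongs to $A$ iff, for all
$x,x'\in P$ and all integers $d\geq1$,
\begin{itemize}
\item[(a)] $g(x)=g(x')$ implies $f(x)=f(x')$;
\item[(b)] $d\,g(x)\in\Z^k$ implies $d\,f(x)\in\Z$.
\end{itemize}
\end{theorem}

\begin{proof}
Both conditions hold for $0,g_1,\ldots,g_k$ and are preserved by $\oplus$ and
$\neg$, so they are necessary. Conversely, assume (a) and (b). By
Lemma~\ref{lemma:cover}, $P$ is a finite union of rational polytopes $K$ on
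which $f,g_1,\ldots,g_k$ are $\Z$-linear. Fix one such $K$.

\medskip
\noindent{\it Claim 1: Some $a\in A$ agrees with $f$ on $K$.}

\smallskip
Let $v_1,\ldots,v_m$ be the vertices of $K$. For $h\in\{1,g_1,\ldots,g_k,f\}$
put $\bar h=(h(v_1),\ldots,h(v_m))\in\Q^m$. It suffices to show that
\begin{equation}
\label{equation:system}
\bar f\in\Z\bar1+\Z\bar g_1+\dots+\Z\bar g_k.
\end{equation}
For then there is a $\Z$-linear $l$ with $f=l\circ g$ at the vertices of $K$,
hence on all of $K$, and by Lemma~\ref{lemma:terms}(i) we may take
$a=l^\sharp\circ g$.

Suppose \eqref{equation:system} fails. Lemma~\ref{lemma:kronecker} gives
$y\in\Q^m$ such that $y\cdot\bar1$ and all $y\cdot\bar g_i$ are integers, while
$y\cdot\bar f$ is not. Add to each $y_j$ a large multiple of a common
denominator of the entries of the vectors $\bar h$. This changes each
$y\cdot\bar h$ by an integer, so we may assume that all $y_j$ are positive.
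Then $d=y\cdot\bar1=y_1+\dots+y_m$ is a positive integer, and the point
\[
x=\frac{y_1v_1+\dots+y_mv_m}{d}
\]
lies in $K$. By linearity, $d\,g_i(x)=y\cdot\bar g_i\in\Z$ for all $i$, whereas
$d\,f(x)=y\cdot\bar f\notin\Z$. This contradicts~(b).

\medskip
\noindent{\it Claim 2: Some $f_K\in A$ satisfies $f_K=f$ on $K$ and
$f_K\geq f$ on $P$.}

\smallskip
Since $g(K)$ is a rational polytope, Lemma~\ref{lemma:terms}(ii) provides the
function $z=z_{g(K)}\circ g\in A$, which vanishes on $K$. Whenever $z(x)=0$ we
have $g(x)=g(x')$ for some $x'\in K$, and so, by (a),
\[
a(x)=a(x')=f(x')=f(x).
\]
Use Lemma~\ref{lemma:cover} to write $P$ as a finite union of polytopes on
which $f,a,z$ are linear. At each of their finitely many vertices, either
$z>0$ or $a=f$. So for a large integer $N$ the inequality $a+Nz\geq f$ holds at
all these vertices, and by linearity it holds on $P$. The function
\[
f_K=\min(1,a+Nz)=a\oplus z\oplus\dots\oplus z\in A
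\]
is as required.

\medskip
Since the polytopes $K$ cover $P$, we conclude that $f=\min_K f_K\in A$.
\end{proof}

When $g$ is the identity map of $P$, condition (a) is trivial and (b) is
\eqref{equation:den}. Thus we recover McNaughton's theorem, \cite{mcn}:

\begin{corollary}
\label{corollary:mcn}
The coordinate functions $\pi_1,\ldots,\pi_n\colon P\to[0,1]$ generate
$\McN(P)$. \hfill$\Box$
\end{corollary}

\begin{example}
Neither condition can be dropped. Let $P=[0,1]$ and $f(x)=x$. For
$g(x)=\min(x,1-x)$ only (a) fails. For the map
$g(x)=(x\odot x,\neg(x\oplus x))$ of \cite[Example 4.1]{cabmun} only (b) fails,
as witnessed by $x=1/2$ and $d=1$.
\end{example}

\section{The Stone-Weierstrass theorem}

A subalgebra $A$ of $\McN(P)$ is {\it separating} if any two distinct points of
$P$ receive different values from some member of $A$. It is an
{\it epi-subalgebra} if any two homomorphisms of $\McN(P)$ into an MV-algebra
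that agree on $A$ are equal. The equivalence of (i)--(iii) below is
\cite[Theorem 4.4]{cabmun}.

\begin{theorem}
\label{theorem:sw}
For any rational polyhedron $P\subseteq\cube$ and any subalgebra $A$ of
$\McN(P)$, the following are equivalent:
\begin{itemize}
\item[(i)] $A=\McN(P)$;
\item[(ii)] $A$ is separating and $A\cong\McN(P)$;
\item[(iii)] $A$ is an epi-subalgebra and $A\cong\McN(P)$;
\item[(iv)] $A$ is separating and is a homomorphic image of $\McN(P)$.
\end{itemize}
\end{theorem}

\begin{proof}
The implications (i)$\Rightarrow$(iii) and (ii)$\Rightarrow$(iv) are clear.

\smallskip
(iii)$\Rightarrow$(ii) Evaluations at two distinct points of $P$ are
homomorphisms $\McN(P)\to[0,1]$ that differ on some $\pi_i$. Hence they differ
on $A$.

\smallskip
(iv)$\Rightarrow$(i) Let $e$ be a homomorphism of $\McN(P)$ onto $A$. Put
$g_i=e(\pi_i)$ and $g=(g_1,\ldots,g_n)\colon P\to\cube$. By
Corollary~\ref{corollary:mcn} the $g_i$ generate $A$. Since $A$ is separating,
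$g$ is one-to-one. Further, $e$ commutes with terms, so the term function $z_P$
of Lemma~\ref{lemma:terms}(ii) satisfies
\[
z_P(g_1,\ldots,g_n)=e\bigl(z_P(\pi_1,\ldots,\pi_n)\bigr)=e(0)=0.
\]
In other words, $g(P)\subseteq P$.

For each integer $d\geq1$ the set $P_d=\{x\in P\mid dx\in\Z^n\}$ is finite, and
by \eqref{equation:den} it is mapped into itself by $g$. Being one-to-one, $g$
permutes $P_d$, and sends no other point of $P$ into $P_d$. So if $x\in P$ and
$d\,g(x)\in\Z^n$, then $x\in P_d$. By \eqref{equation:den}, every
$f\in\McN(P)$ therefore satisfies condition (b) of
Theorem~\ref{theorem:membership}. It also satisfies (a), because $g$ is
one-to-one. Thus $A=\McN(P)$.
\end{proof}

Condition (iv) also accounts for \cite[Theorem 4.6]{cabmun}:

\begin{corollary}
If $g_1,\ldots,g_n\in\McN(\cube)$ separate the points of $\cube$, they generate
$\McN(\cube)$.
\end{corollary}

\begin{proof}
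By Corollary~\ref{corollary:mcn}, the subalgebra they generate is the range of
the endomorphism $f\mapsto f\circ(g_1,\ldots,g_n)$.
\end{proof}

Let $\McN_{\rm group}(P)$ be defined like $\McN(P)$, but allowing arbitrary
real values. It is a unital $\ell$-group with unit $1$, and its unit interval
is $\McN(P)$.

\begin{corollary}
No proper separating unital $\ell$-subgroup of $\McN_{\rm group}(P)$ is
isomorphic, as a unital $\ell$-group, to $\McN_{\rm group}(P)$.
\end{corollary}

\begin{proof}
Any unital $\ell$-subgroup $G$ is generated as a group by its unit interval
$A$, since each $h\geq0$ in $G$ is the finite sum $\sum_{j\geq0}(h-j)^\sharp$.
If $G$ is separating and isomorphic to $\McN_{\rm group}(P)$, then $A$ is
separating and isomorphic to $\McN(P)$. Hence $A=\McN(P)$ and
$G=\McN_{\rm group}(P)$.
\end{proof}

\section{Recognizing subalgebras without the separation hypothesis}
\label{section:recognizing}

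Equality of two finitely generated subalgebras of $\McN(\cube)$ is known to be
decidable for separating subalgebras, \cite[Theorem 7.1]{cabmun}, and for
subalgebras given by retractions, \cite[\S 7]{cabmun-retr}. The general case is
\cite[Problem 7.2]{cabmun}. It is settled by applying the next theorem to each
generator of the two subalgebras. We write $\hat\tau$ for the function defined
by the MV-term $\tau$.

\begin{theorem}
There is an algorithm for the following {\rm membership problem}:

\smallskip
\noindent${\mathsf{INSTANCE}:}$ A list $\sigma,\tau_1,\ldots,\tau_k$ of
$n$-variable MV-terms.

\smallskip
\noindent${\mathsf{QUESTION}:}$ Does $\hat\sigma$ lie in the subalgebra $A$ of
$\McN(\cube)$ generated by $\hat\tau_1,\ldots,\hat\tau_k$?
\end{theorem}

\begin{proof}
Put $f=\hat\sigma$ and $g_i=\hat\tau_i$. By induction on subterms we compute
rational polytopes $K$, with union $\cube$, on which these functions are
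$\Z$-linear: for a subterm $\alpha\oplus\beta$, split each polytope into the
parts where $\hat\alpha+\hat\beta\leq1$ and $\hat\alpha+\hat\beta\geq1$. The
proof of Theorem~\ref{theorem:membership} shows that $f\in A$ iff (a) holds and
\eqref{equation:system} holds for every $K$. Each condition
\eqref{equation:system} is a linear diophantine system, whose solvability is
decidable, \cite[\S 5]{sch}. To test (a), for every pair $K,K'$ we check that
$f(x)=f(x')$ at the vertices of the (possibly empty) rational polytope
$\{(x,x')\in K\times K'\mid g(x)=g(x')\}$.
\end{proof}

\section{Conclusions: Two proofs compared}
\label{section:final}

The proof in \cite{cabmun} concerns {\it $\Z$-maps}, that is, continuous
piecewise $\Z$-linear maps between rational polyhedra. It draws on the
following results:

\begin{itemize}
\item[---] the duality between finitely presented MV-algebras and rational
polyhedra, which presupposes McNaughton's theorem;

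\item[---] the description of monic and epic $\Z$-maps,
\cite[Theorem 3.2]{cab};

\item[---] Cabrer's theorem that a one-to-one $\Z$-map of $P$ into itself has
an inverse $\Z$-map, \cite[Theorem 3.6]{cab};

\item[---] behind the latter, the characterization of invertible $\Z$-maps by
preservation of denominators, \cite[3.15]{mun11}, for which one triangulates
$P$ and then desingularizes the triangulation.
\end{itemize}

\noindent
None of these is assumed above. Claim 1 in the proof of
Theorem~\ref{theorem:membership} does the arithmetic work of regular
triangulations on an arbitrary rational polytope, and Claim 2 makes it
unnecessary for the polytopes to fit together into a complex. No inverse map is
constructed or extended.

Several ideas are borrowed. Counting the points of bounded denominator is the
idea behind Cabrer's theorem. It parallels Malcev's argument that finitely
generated residually finite algebras are hopfian, a result applied to
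MV-algebras in \cite{mun-hopf}. Assembling a function from local interpolants
by lattice operations is the classical method of Kakutani and Stone,
\cite{sto}. Claim 2 adapts the gluing used in proofs of McNaughton's theorem:
see \cite{mcn}, and in particular the triangulation-free proof of Dubuc and
Poveda \cite{dubpov}. Its estimate at the vertices is that of
\cite[3.4.8]{cigdotmun}.

The closest predecessor of Theorem~\ref{theorem:membership} is
\cite[3.15]{mun11}, which by duality tells when $g_1,\ldots,g_k$ generate all
of $\McN(P)$; see also \cite[\S 3]{cab}. A Stone-Weierstrass theorem involving
denominators, for uniform approximation rather than exact generation, is in
\cite{abbmarspa}. What we have not found in earlier work is the use of
Kronecker's criterion in Claim 1, and the resulting test for a single function
and arbitrary generators.

{\small
\begin{thebibliography}{99}

\bibitem{abbmarspa}
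M. Abbadini, V. Marra, L. Spada,
Stone-Gelfand duality for metrically complete lattice-ordered groups,
arXiv:2210.15341.

\bibitem{cab}
L. M. Cabrer,
Simplicial geometry of unital lattice-ordered abelian groups,
Forum Mathematicum, 27:1309--1344, 2015 (arXiv:1202.5947; theorem numbers as
cited in \cite{cabmun}).

\bibitem{cabmun}
L. M. Cabrer, D. Mundici,
A Stone-Weierstrass theorem for MV-algebras and unital $\ell$-groups,
arXiv:1312.7515.

\bibitem{cabmun-retr}
L. M. Cabrer, D. Mundici,
Retractions of free MV-algebras and unital $\ell$-groups,
arXiv:1509.06042.

\bibitem{cigdotmun}
R. Cignoli, I. M. L. D'Ottaviano, D. Mundici,
Algebraic Foundations of Many-valued Reasoning,
Trends in Logic, vol. 7, Kluwer, Dordrecht, 2000.

\bibitem{dubpov}
E. J. Dubuc, Y. Poveda,
A simple proof of McNaughton theorem,
arXiv:1107.4641.

\bibitem{mcn}
R. McNaughton,
A theorem about infinite-valued sentential logic,
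J. Symbolic Logic, 16:1--13, 1951.

\bibitem{mun86}
D. Mundici,
Interpretation of AF $C^*$-algebras in \L ukasiewicz sentential calculus,
J. Functional Analysis, 65:15--63, 1986.

\bibitem{mun11}
D. Mundici,
Advanced \L ukasiewicz Calculus and MV-algebras,
Trends in Logic, vol. 35, Springer, 2011.

\bibitem{mun-hopf}
D. Mundici,
Hopfian $\ell$-groups, MV-algebras and AF C$^*$-algebras,
arXiv:1509.03230.

\bibitem{sch}
A. Schrijver,
Theory of Linear and Integer Programming,
Wiley, Chichester, 1986.

\bibitem{sto}
M. H. Stone,
The generalized Weierstrass approximation theorem,
Mathematics Magazine, 21:167--184 and 237--254, 1948.

\end{thebibliography}
}
\end{document}
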